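# Optimal One-out-of-two Quantum Oblivious Transfer of Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

This study determines the best unconditional security of one-out-of-two quantum oblivious transfer (QOT) for messages from an alphabet of any size $N\ge3$, and hence for strings of two or more bits. In every perfectly correct protocol, either the sender can guess the choice or the receiver can guess both messages with probability at least

$$\frac{2N^2-N+3-2\sqrt2}{3N^2-2N+6-4\sqrt2}.$$

A protocol built on a coherently executed weak coin flip comes arbitrarily close to this value against arbitrary attacks. The value is about $0.6983$ for two-bit strings and tends to $2/3$ for long strings. The lower bound rests on a new trace inequality. When the receiver's goal is the XOR of the messages, the whole trade-off is determined for every length, and the optimum for single bits is $3/4$.

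## Introduction

Quantum key distribution [1] showed that physics alone can protect two trusting parties from an outsider. Protecting two parties from each other is harder. The basic task here is one-out-of-two oblivious transfer [2]. Alice holds two messages and Bob receives the one he chooses. Alice should not learn the choice, and Bob should not learn both messages.

The no-go theorems of Mayers, Lo and Chau [3,4] and of Lo [5] exclude perfect solutions. The remaining question is how small the two cheating probabilities can be. The closest earlier work falls into four groups.

1. **Direct protocols with nonorthogonal states.** Chou, Zeng, Yang and Chang [6] encode the choice in $|0\rangle$ or $|+\rangle$ and the messages in a Pauli operation, using one qubit per received bit. They argue that Lo's theorem does not apply. The efficacy analysis below shows that each party can cheat in that protocol with probability at least $0.853$.
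2. **Bounds for single bits.** Chailloux, Kerenidis and Sikora [7] proved a lower bound of $0.585$ and gave a protocol with cheating probability $3/4$. Chailloux, Gutoski and Sikora [8] raised the lower bound to $2/3$. This also covers the XOR criterion, for which $0.599$ was known [9]. Their bound is tight when a cheating receiver must still learn one bit with certainty. Amiri et al. [10] rederived $2/3$ using the square-root measurement and reported a protocol with cheating probability about $0.74$.
3. **Bounds for strings.** For guessing both strings, the bound $0.585$ of [9] was improved to $0.61$ by Gutoski, Rosmanis and Sikora [11]. I know of no better bound at general length, and of no matching protocol at any length.
4. **Related primitives.** Weak coin flipping is possible with arbitrarily small bias [12]. It yields optimal strong coin flipping [13] and bit commitment [14]. For all-or-nothing transfer, Hänggi and Winkler [15] recently narrowed the gap between the bounds without closing it.

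**This study makes three contributions. It gives a string QOT protocol whose cheating probabilities are proved against all attacks. It shows that no protocol does better, for every $N\ge3$. It also settles the XOR criterion for every $N\ge2$.**

Several ingredients are borrowed. Phase encoding against a reference state comes from [7], and balancing by a weak coin flip from [8]. The use of an unmeasured coin flip to prepare a state comes from [14]. Purified attacks and the square-root measurement were applied to QOT in [8,10]. The new parts are the protocol that combines these ideas and the inequalities in Lemmas 2 and 3.

## Results

The preliminaries fix the model and state the theorems. The protocol comes next, followed by the lower bounds, which are quantitative no-go theorems. The security analysis then proves the matching upper bounds, and the efficacy analysis compares the outcome with earlier work.

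### Preliminaries

Alice's messages $m_0,m_1$ are independent and uniform in an abelian group $\mathbb G$ of order $N$. For $\ell$-bit strings, $N=2^\ell$ and addition is XOR. Bob's choice $b$ is a uniform bit.

A protocol exchanges finitely many finite-dimensional quantum messages over a private channel, with no trusted setup. It must be *perfectly correct*: honest parties never abort, and Bob outputs $m_b$. Honest parties erase everything except their own inputs and outputs. As in [7,10], the cheating probabilities are suprema over all strategies against an honest opponent:

- $P_A$: Alice guesses $b$ and Bob does not abort.
- $P_B$: Bob guesses $(m_0,m_1)$ and Alice does not abort.
- $P_\oplus$: Bob guesses $m_0+m_1$ and Alice does not abort.

Throughout,

$$\eta=\sqrt2-1,\qquad K=N(N-1)+\eta^2,\qquad \kappa=\frac K{N^2},\qquad p_N=\frac{(N-1)^2-\eta}{K}.$$

Note that $1-\eta^2=2\eta$, $1-\eta=\sqrt2\eta$ and $1/\eta=1+\sqrt2$.

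**Theorem 1.** *Let $N\ge3$.*

*(i) Every protocol satisfies $P_B\ge1-\kappa(2P_A-1)$.*

*(ii) For every $p\in[0,p_N]$ and $\varepsilon>0$, some protocol has $P_A\le(1+p)/2+\varepsilon$ and $P_B\le1-\kappa p+\varepsilon$.*

*(iii) Over all protocols,*

$$\inf\max\{P_A,P_B\}=\frac{1+\kappa}{1+2\kappa}=\frac{2N^2-N+3-2\sqrt2}{3N^2-2N+6-4\sqrt2}.$$

**Theorem 2.** *Let $N\ge2$. Every protocol satisfies $P_\oplus\ge1-(1-1/N)(2P_A-1)$. Every point of this line with $1/2\le P_A\le1$ can be approached. Hence $\inf\max\{P_A,P_\oplus\}=(2N-1)/(3N-2)$.*

For matrices, $\langle X,Y\rangle=\operatorname{tr}X^\dagger Y$, $\|X\|$ is the Hilbert–Schmidt norm, and $\|X\|_1$ is the trace norm. The following facts are used.

- **F1.** If $0\le X\le Y$, then $\sqrt X\le\sqrt Y$.
- **F2.** If $X,Y\ge0$, then $\langle X,Y\rangle\ge0$. Consequently, $\pm H\le Z$ and $\pm Y\le\Omega$ imply $\langle H,Y\rangle\le\langle Z,\Omega\rangle$. To see this, add $\langle Z+H,\Omega-Y\rangle\ge0$ and $\langle Z-H,\Omega+Y\rangle\ge0$.
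- **F3** (Lieb [16]). The function $\operatorname{tr}\sqrt X\sqrt Y$ is jointly concave on positive matrices. By homogeneity,
$$\langle\sqrt{X+X'},\sqrt{Y+Y'}\rangle\ge\langle\sqrt X,\sqrt Y\rangle+\langle\sqrt{X'},\sqrt{Y'}\rangle.$$
- **F4** (weak coin flipping [12,13], in the unitary form of [14]). For every $\varepsilon>0$ and a dense set of $p\in[0,1]$, there is a protocol with outcome qubits $C_A$ for Alice and $C_B$ for Bob. Its honest final state is
$$\sqrt{1-p}\,|00\rangle|\gamma_0\rangle+\sqrt p\,|11\rangle|\gamma_1\rangle,$$
where $|\gamma_c\rangle$ is a state of the parties' work registers. No Alice makes $C_B$ read $1$ with probability above $p+\varepsilon$. No Bob makes $C_A$ read $0$ with probability above $1-p+\varepsilon$. A party who detects cheating declares itself the winner instead of aborting.

### The proposed protocol

Fix $p\le p_N$ and a coin flip as in F4, and put

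$$r=\frac{p}{(N-1)(1-p)}.$$

The security analysis verifies that $r<1$. Let $\chi$ range over the $N$ characters of $\mathbb G$, with $\chi_0$ the trivial one. A qutrit $R$ has basis $|\bot\rangle,|0\rangle,|1\rangle$. A register $D$ has basis $\{|\chi\rangle\}\cup\{|*\rangle\}$.

**Step 1.** Alice and Bob run the coin flip without measuring $C_A$ or $C_B$.

**Step 2.** Controlled on $C_B$, Bob prepares $R$ in $|\bot\rangle$ if $C_B=0$ and in $|b\rangle$ if $C_B=1$. He sends $R$ and his work registers to Alice, and keeps $C_B$.

**Step 3.** Controlled on $C_A=c$, Alice applies to all the work registers a unitary taking $|\gamma_c\rangle$ to $|0\rangle$. She then discards them.

**Step 4.** Controlled on $C_A$ and $R$, Alice prepares $D$ in

$$\begin{cases}\sqrt{1-r}\,|*\rangle+\sqrt r\,|\chi_0\rangle&\text{if }C_A=0,\\[2pt] (N-1)^{-1/2}\sum_{\chi\ne\chi_0}\chi(m_\beta)|\chi\rangle&\text{if }C_A=1,\ R=\beta\in\{0,1\}.\end{cases}$$

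If $C_A=1$ and $R=\bot$, she acts as for $\beta=0$.

**Step 5.** Alice measures only whether $D$ is in $|*\rangle$. If so, the run is *open* and she announces $m_0,m_1$. Otherwise it is *sealed* and she sends $C_A,R,D$ to Bob.

**Step 6.** In an open run, Bob outputs $m_b$. In a sealed run, controlled on $D\neq\chi_0$, he applies to $C_AC_BR$ a unitary taking $|1,1,b\rangle$ to $|0,0,\bot\rangle$. He measures $D$ in the orthonormal basis $N^{-1/2}\sum_\chi\chi(m)|\chi\rangle$, $m\in\mathbb G$, and outputs the result.

The protocol is perfectly correct. Since $(1-p)r=p/(N-1)$, the honest state in a sealed run is proportional to

$$|0,0,\bot\rangle|\chi_0\rangle+|1,1,b\rangle\sum_{\chi\ne\chi_0}\chi(m_b)|\chi\rangle .$$

Step 6 turns this into the basis vector labelled $m_b$.

For example, take two-bit strings and $p\approx0.3966$, so that $r\approx0.2191$. About $47\%$ of honest runs are open. In the others, Bob ends with the Hadamard transform of $|m_b\rangle$ on two qubits. Both cheating probabilities are about $0.6983$, plus the bias of the coin.

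### Relationship with no-go theorems

This subsection proves the lower bounds. They use only correctness. In particular, they hold whichever party supplies its input first, so the ordering relied on in [6] does not avoid them.

Consider any protocol, and purify all honest measurements and randomness. Alice's messages then sit in a register that starts in the uniform superposition and serves only as a control. Let $\Pi_m$ project this register onto $m=(m_0,m_1)$. Let $\rho_b$ be the final state of all of Alice's registers when Bob chooses $b$. Put

$$\delta=\tfrac12\|\rho_0-\rho_1\|_1,\qquad W=\sqrt{\rho_0+\rho_1}.$$

**Lemma 1.** *The state $\rho_b$ commutes with the measurement of $m_b$. Moreover,*

$$P_A\ge\frac{1+\delta}2,\qquad P_B\ge\frac12\Big\|\sum_m\Pi_mW\Pi_m\Big\|^2 .$$

*The second bound also holds for $P_\oplus$ if the $\Pi_m$ are replaced by the projectors onto the values of $m_0+m_1$.*

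*Proof.* Bob's output register holds a perfect copy of $m_b$, which gives the first claim. Alice can run the purified honest strategy and apply the Helstrom measurement for $\rho_0$ and $\rho_1$. This gives the bound on $P_A$.

Bob can run the purified honest strategy with $b$ in uniform superposition. He then holds a purification of $W^2/2$. Up to an isometry on his side, it equals $2^{-1/2}\sum_kW|k\rangle\otimes|k\rangle$, in a basis where every $\Pi_m$ is diagonal. He measures $\{\Pi_m\}$ on his half, which is the square-root measurement. His result agrees with Alice's messages with probability $\frac12\sum_m\operatorname{tr}(\Pi_mW\Pi_mW)$, which is the stated expression. The same computation applies to the sum.

In both attacks the honest party sees an honest run and does not abort. ∎

For a character $\chi$, let $U_a(\chi)$ multiply each basis state of the message register by $\chi(m_a)$. By Lemma 1, $U_0(\chi)$ commutes with $\rho_0$, and $U_1(\chi)$ commutes with $\rho_1$.

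**Proof of the lower bound in Theorem 2.** Put $U_\chi=U_0(\chi)U_1(\chi)$. Orthogonality of characters and Lemma 1 give

$$P_\oplus\ge\frac1{2N}\sum_\chi\langle W,U_\chi WU_\chi^\dagger\rangle .$$

The inner product for $\chi_0$ equals $2$. For every other $\chi$, F3 and the commutation relations give

$$\langle W,U_\chi WU_\chi^\dagger\rangle\ge\langle\sqrt{\rho_0},U_\chi\sqrt{\rho_1}U_\chi^\dagger\rangle+\langle\sqrt{\rho_1},U_\chi\sqrt{\rho_0}U_\chi^\dagger\rangle=2\langle\sqrt{\rho_0},\sqrt{\rho_1}\rangle .$$

The Powers–Størmer inequality [17] states that $\|\sqrt{\rho_0}-\sqrt{\rho_1}\|^2\le\|\rho_0-\rho_1\|_1$. The last expression is therefore at least $2(1-\delta)$. Hence $P_\oplus\ge1-(1-1/N)\delta$, and $\delta\le2P_A-1$. ∎

Guessing both messages requires a finer estimate.

**Lemma 2.** *Let $N\ge3$, and let $f,g$ be positive semidefinite matrices. Put*

$$T=f+g,\quad X=f-g,\quad Z=\sqrt{2f^2+2g^2}-T,\quad q=\|X\|^2,\quad t=\|f^2-g^2\|_1 .$$

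*There is a Hermitian $H$ with $\pm H\le Z$ and*

$$(N+1)\langle Z,T\rangle+(\eta N+1)\langle H,X\rangle-\frac N2\|H-\eta X\|^2\ \ge\ \eta(\sqrt2N+2)\,q-K(t-q).\tag1$$

*Proof.* Restrict all matrices to the support of $T$. Put $V=T+Z$, so that $V^2=T^2+X^2=2f^2+2g^2$. By F1, $V$ dominates each of $T$, $|X|$, $\sqrt2f$ and $\sqrt2g$. In particular $Z\ge0$.

Write $X=X_+-X_-$ for the decomposition into positive and negative parts. Let $S$ be a Hermitian unitary with $SX=XS=|X|$. Define

$$s=2\langle g,X_+\rangle+2\langle f,X_-\rangle\ge0,\qquad E=Z-\eta|X|,\qquad v=\langle E,|X|\rangle .$$

We have $f^2-g^2=(TX+XT)/2$ and $T=X+2g=-X+2f$. Therefore

$$t\ge\operatorname{tr}S(f^2-g^2)=\langle T,|X|\rangle=q+s.\tag2$$

*(a) The error $E$ is small.* Put $L=T+\eta|X|$, $M=(V+L)/2$ and $G=gX_++fX_-$. Then $E=V-L$ and $(T-|X|)|X|=2G$, so

$$ME+EM=V^2-L^2=2\eta X^2-\eta(T|X|+|X|T)=-2\eta(G+G^\dagger).$$

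Also $M\ge T>0$ and $M\ge(1+\eta)|X|/2=|X|/\sqrt2$. Solve the equation entrywise in an eigenbasis of $M$, with eigenvalues $\mu_k$. Since $\mu_k+\mu_l\ge2\sqrt{\mu_k\mu_l}$,

$$\|E\|\le2\eta\,\|M^{-1/2}GM^{-1/2}\| .$$

Now factor

$$G=\begin{pmatrix}g^{1/2}&f^{1/2}\end{pmatrix}\begin{pmatrix}g^{1/2}X_+^{1/2}&0\\0&f^{1/2}X_-^{1/2}\end{pmatrix}\begin{pmatrix}X_+^{1/2}\\X_-^{1/2}\end{pmatrix}.$$

The first factor, multiplied on the left by $M^{-1/2}$, has operator norm at most $1$, because $T\le M$. The last factor, multiplied on the right by $M^{-1/2}$, has squared operator norm at most $\sqrt2$, because $|X|\le\sqrt2M$. The middle factor has squared Hilbert–Schmidt norm $s/2$. Thus

$$\|E\|^2\le2\sqrt2\,\eta^2s\le s/2.\tag3$$

*(b) A bound on $v$.* From $V\ge\sqrt2f$ we get $Z\ge\eta X-(1-\eta)g$. From $V\ge\sqrt2g$ we get $Z\ge-\eta X-(1-\eta)f$. Pair the first with $X_+$ and the second with $X_-$, and add. This yields

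$$v\ge-(1-\eta)s/2.\tag4$$

*(c) The choice of $H$.* Take $H=Z^{1/2}SZ^{1/2}$, so that $\pm H\le Z$. Put

$$e=\|H-\eta X\|,\qquad e_\pm=\tfrac12\|SE\pm ES\| .$$

Then $e_+^2+e_-^2=\|E\|^2$ and $SZ-ZS=SE-ES$. Moreover,

$$H-\eta X=\Big(H-\tfrac12(SZ+ZS)\Big)+\tfrac12(SE+ES).$$

In an eigenbasis of $Z$, with eigenvalues $z_k$, the first bracket has entries $-\frac12S_{kl}(\sqrt{z_k}-\sqrt{z_l})^2$. Their moduli are at most $\frac12|S_{kl}||z_k-z_l|$, so this bracket has norm at most $e_-$. Hence

$$e^2\le(e_++e_-)^2\le3e_+^2+\tfrac32e_-^2.\tag5$$

*(d) Conclusion.* Three identities hold:

$$2\langle Z,T\rangle+\|Z\|^2=q,\qquad\|Z\|^2=\eta^2q+2\eta v+\|E\|^2,\qquad\|H\|^2=\|Z\|^2-2e_-^2 .$$

The first is the trace of $V^2=T^2+X^2$. The second expands $Z=\eta|X|+E$. The third follows from $\|H\|^2=\operatorname{tr}ZSZS$. Together with $e^2=\|H\|^2-2\eta\langle H,X\rangle+\eta^2q$, they give

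$$\langle Z,T\rangle=\eta q-\eta v-\frac{e_+^2+e_-^2}2,\qquad\langle H,X\rangle=\eta q+v+\frac{e_+^2-e_-^2-e^2}{2\eta}.$$

The left side of (1), minus $\eta(\sqrt2N+2)q$, therefore equals

$$(1-\eta)v+\frac{e_+^2}{\sqrt2}-\Big(N+1+\frac1{\sqrt2}\Big)e_-^2-\Big(N+\frac12+\frac1{\sqrt2}\Big)e^2 .$$

After substituting (5), the coefficients of $-e_+^2$ and $-e_-^2$ are $3N+\frac32+\sqrt2$ and $\frac52N+\frac74+\frac{5}{2\sqrt2}$. Both are at most $3(N+1)$. By (3) and (4), the expression is at least

$$-\Big(\eta^2+\tfrac32(N+1)\Big)s .$$

For $N\ge3$ we have $\frac32(N+1)\le N(N-1)$, so this is at least $-Ks$. Now apply (2). ∎

**Lemma 3.** *Let $N\ge3$, and let $f_1,\dots,f_N,g_1,\dots,g_N$ be positive semidefinite matrices. Put*

$$W_{ij}=\sqrt{f_i^2+g_j^2},\qquad\Phi=\sum_i\|f_i\|^2+\sum_j\|g_j\|^2,\qquad\Theta=\sum_{i,j}\|f_i^2-g_j^2\|_1 .$$

*Then $\big\|\sum_{i,j}W_{ij}\big\|^2\ge N^3\Phi-K\Theta$.*

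*Proof.* Let $T_{ij},X_{ij},Z_{ij},H_{ij}$ be the matrices of Lemma 2 for the pair $f_i,g_j$. Put

$$\bar f=\sum_if_i,\quad\bar g=\sum_jg_j,\quad d=\bar f-\bar g,\quad h=\langle\bar f,\bar g\rangle,\quad Q=\sum_{i,j}\|X_{ij}\|^2=N\Phi-2h .$$

Sort pairs of indices $(i,j),(i',j')$ by whether they share a row or a column. Since $\sum_{i,j}\|W_{ij}\|^2=N\Phi$,

$$\Big\|\sum_{i,j}W_{ij}\Big\|^2=\mathcal R-N\Phi+\sum_{i\ne i',\,j\ne j'}\langle W_{ij},W_{i'j'}\rangle,\tag6$$

where $\mathcal R=\sum_i\|\sum_jW_{ij}\|^2+\sum_j\|\sum_iW_{ij}\|^2$. By F3, $\langle W_{ij},W_{i'j'}\rangle\ge\langle f_i,g_{j'}\rangle+\langle g_j,f_{i'}\rangle$. The last sum in (6) is thus at least $2(N-1)^2h$.

For row $i$, put $u_i=Nf_i-\bar g$ and $Z_i=\sum_jZ_{ij}$. Then $\sqrt2\sum_jW_{ij}=Nf_i+\bar g+Z_i$. Expanding the square and using $\|Z_i-\eta|u_i|\|^2\ge0$ gives

$$\Big\|\sum_jW_{ij}\Big\|^2\ge\tfrac12\|Nf_i+\bar g\|^2-\tfrac{\eta^2}2\|u_i\|^2+\big\langle Z_i,\;Nf_i+\bar g+\eta|u_i|\big\rangle .$$

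Column $j$ satisfies the symmetric bound with $u'_j=Ng_j-\bar f$. Add all these bounds, using $\|\bar f\|^2+\|\bar g\|^2=2h+\|d\|^2$:

$$\mathcal R\ge\eta N^2\Phi+(4-2\eta)Nh+\eta N\|d\|^2+\sum_{i,j}\langle Z_{ij},\Omega_{ij}\rangle,\tag7$$

where $\Omega_{ij}=NT_{ij}+\bar f+\bar g+\eta|u_i|+\eta|u'_j|$.

To bound $\Omega_{ij}$ from below, note that

$$|u_i|+|u'_j|\ge\pm(u_i-u'_j)=\pm(NX_{ij}+d).$$

Also, $\bar f\ge f_i$ and $\bar g\ge g_j$ give $\bar f+\bar g\ge T_{ij}\pm(X_{ij}-d)$. Consequently,

$$\Omega_{ij}-(N+1)T_{ij}\ge\pm\big[(\eta N+1)X_{ij}-(1-\eta)d\big].$$

By F2,

$$\langle Z_{ij},\Omega_{ij}\rangle\ge(N+1)\langle Z_{ij},T_{ij}\rangle+(\eta N+1)\langle H_{ij},X_{ij}\rangle-(1-\eta)\langle H_{ij},d\rangle.\tag8$$

It remains to collect the terms containing $d$. Put $\Delta=\sum_{i,j}(H_{ij}-\eta X_{ij})$, and note that $\sum_{i,j}X_{ij}=Nd$. Completing the square and applying the Cauchy–Schwarz inequality gives

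$$\begin{aligned}\eta N\|d\|^2-(1-\eta)\sum_{i,j}\langle H_{ij},d\rangle&=\eta^2N\|d\|^2-\sqrt2\eta\langle\Delta,d\rangle\\&\ge-\frac{\|\Delta\|^2}{2N}\ge-\frac N2\sum_{i,j}\|H_{ij}-\eta X_{ij}\|^2.\end{aligned}\tag9$$

Combine (6)–(9) and apply (1) to each pair $(i,j)$:

$$\Big\|\sum_{i,j}W_{ij}\Big\|^2\ge(\eta N^2-N)\Phi+\big[(4-2\eta)N+2(N-1)^2\big]h+\eta(\sqrt2N+2)Q-K(\Theta-Q).$$

With $2h=N\Phi-Q$, the first three terms sum to $N^3\Phi-KQ$. The claim follows. ∎

**Proof of Theorem 1(i).** Let $i,j$ range over the characters, and put

$$f_i=U_1(i)\sqrt{\rho_0}\,U_1(i)^\dagger,\qquad g_j=U_0(j)\sqrt{\rho_1}\,U_0(j)^\dagger,\qquad U_{ij}=U_1(i)U_0(j).$$

The commutation relations give $W_{ij}=U_{ij}WU_{ij}^\dagger$ and $f_i^2-g_j^2=U_{ij}(\rho_0-\rho_1)U_{ij}^\dagger$. So $\Phi=2N$ and $\Theta=2N^2\delta$. By orthogonality of characters, $\sum_m\Pi_mW\Pi_m=N^{-2}\sum_{i,j}W_{ij}$. Lemmas 1 and 3 now give

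$$P_B\ge\frac{2N^4-2KN^2\delta}{2N^4}=1-\kappa\delta\ge1-\kappa(2P_A-1).\qquad∎$$

At $P_A=1/2$ the bound forces $P_B=1$, which is Lo's theorem [5] for this task.

### Security Analysis

#### External Attack

The model assumes a private channel, so no claim is made about an independent eavesdropper. An outsider who cooperates with Alice or Bob is part of that party's strategy and is covered below.

#### Internal Attack

**Alice's strategy.** Bob uses $b$ for the first time in Step 2. He keeps $C_B$ and sends nothing after that step. Alice's view is therefore the same as if he had measured $C_B$ before preparing $R$. On outcome $0$, her view is independent of $b$. By F4, outcome $1$ has probability at most $p+\varepsilon$. Hence

$$P_A\le\frac{1+p+\varepsilon}2.\tag{10}$$

**Bob's strategy.** Purify Bob's strategy, and give him the work registers that Alice discards. This can only help him. Just before Step 4, the global state does not depend on the messages. Write it as an orthogonal sum $|\varphi_\bot\rangle+|\varphi_0\rangle+|\varphi_1\rangle$. The first term has $C_A=0$, and $|\varphi_\beta\rangle$ is the part on which Alice encodes $m_\beta$. By F4,

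$$w:=\|\varphi_\bot\|^2\le1-p+\varepsilon .$$

The run is open with probability $(1-r)w$. In a sealed run, Bob holds the unnormalized vector

$$|\xi_m\rangle=\sqrt r\,|\varphi_\bot\rangle|\chi_0\rangle+\frac1{\sqrt{N-1}}\sum_{\beta=0,1}\sum_{\chi\ne\chi_0}\chi(m_\beta)|\varphi_\beta\rangle|\chi\rangle .$$

This is a sum of $2N-1$ fixed vectors $y_k$, each multiplied by a phase that depends on $m$. Let $\{E_m\}$ be any measurement, and let $a_k>0$. The Cauchy–Schwarz inequality gives

$$\sum_m\|E_m^{1/2}\xi_m\|^2\le\Big(\sum_ka_k\Big)\sum_{m,k}\frac{\|E_m^{1/2}y_k\|^2}{a_k}=\Big(\sum_ka_k\Big)\sum_k\frac{\|y_k\|^2}{a_k}.$$

Take $a_k=1$ for the first vector and $a_k=1/\sqrt2$ for the others. Put $n=N-1$ and $z=(1+\sqrt2n)/N^2$. Averaging over the $N^2$ message pairs bounds Bob's total success probability by

$$\lambda(w)=(1-r)w+z\big(rw+\sqrt2(1-w)\big).$$

This affine function has slope $(1-\sqrt2z)-r(1-z)\le1$. We have

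$$N^2(1-\sqrt2z)=n^2-\eta,\qquad N^2(1-z)=n(n+2-\sqrt2).$$

The slope is therefore nonnegative exactly when $p(n+2-\sqrt2)\le(1-p)(n^2-\eta)$, which is the condition $p\le p_N$. This condition also gives $r\le(1-\sqrt2z)/(1-z)<1$. It follows that

$$P_B\le\lambda(1-p)+\varepsilon=1-\frac pn\Big(N-\frac{(1+\sqrt2n)^2}{N^2}\Big)+\varepsilon=1-\kappa p+\varepsilon.\tag{11}$$

**Proof of Theorem 1(ii) and (iii).** Bounds (10) and (11), with the density of the available values of $p$, prove (ii). Part (i) implies $\max\{P_A,P_B\}\ge(1+\kappa)/(1+2\kappa)$. Part (ii) approaches this value at $p=1/(1+2\kappa)$. This choice is admissible for $N\ge3$. Indeed, $\kappa>2/3$ gives $p<3/7$, while $n^2-n\ge1=2\eta+\eta^2$ gives $p_N\ge1/2$. ∎

**Completion of Theorem 2.** Run the coin flip of F4 with any available $p$, and measure it. On outcome $1$, Bob announces $b$ and Alice replies with $m_b$. On outcome $0$, Alice sends both messages. Bound (10) holds as before. A single message is independent of the sum, so $P_\oplus\le1-(1-1/N)p+\varepsilon$. These pairs approach the whole line, and the two probabilities meet at $p=N/(3N-2)$. ∎

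### Efficacy Analysis

**The protocol of Chou et al. [6].** Alice can discriminate $|0\rangle$ from $|+\rangle$ with probability $\cos^2(\pi/8)>0.853$. No step of that protocol tests the returned message qubits. If $\ell$ qubits carry a single choice, her probability rises to $(1+\sqrt{1-2^{-\ell}})/2$.

For each non-decoy qubit, Bob can send the second half of $(|0\rangle|0\rangle+|1\rangle|+\rangle)/\sqrt2$. He passes every loyalty test by measuring the first half and announcing the corresponding state. On an untested qubit, the Schmidt coefficients are $\cos(\pi/8)$ and $\sin(\pi/8)$. A Bell measurement in the Schmidt bases then identifies Alice's Pauli operation, and so both bits, with probability $\frac12(\cos\frac\pi8+\sin\frac\pi8)^2=\cos^2(\pi/8)$.

**The measured coin flip.** The protocol used for Theorem 2 also limits $\max\{P_A,P_B\}$ to about $(2N-1)/(3N-2)$. The proposed protocol is strictly better for every $N\ge3$, because $\kappa>1-1/N$. The margin shrinks quickly as $N$ grows.

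**The proposed protocol.** The size of the coin flip can be bounded in terms of $\varepsilon$ alone [13]. Transferring an $\ell$-bit string thus takes $\ell+O_\varepsilon(1)$ qubits and at most $2\ell+1$ classical bits. This keeps the asymptotic rate of one qubit per received bit in [6]. The additive constant is large, since weak coin flipping with small bias needs very many rounds [18].

| Message length | Cheating probability of [6], at least | Earlier lower bound on $\max\{P_A,P_B\}$ | Optimal $\max\{P_A,P_B\}$ | Optimal $\max\{P_A,P_\oplus\}$ |
|---|---|---|---|---|
| 1 bit | 0.853 | 2/3 [8] | not determined here | 3/4 |
| 2 bits | 0.933 | 0.61 [11] | 0.6983 | 0.7000 |
| 3 bits | 0.967 | 0.61 [11] | 0.6815 | 0.6818 |
| $\ell\to\infty$ | 1 | 0.61 [11] | 2/3 | 2/3 |

**Table 1.** Earlier results compared with Theorems 1 and 2. The decimals in the last two columns are rounded values of the exact formulas.

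## Discussion

The optimal cheating probability of one-out-of-two QOT is now known in closed form for every alphabet with at least three symbols. Under the XOR criterion it is known for bits as well. The attacks behind the lower bounds are undetectable, and the protocols never abort. Loyalty tests therefore cannot improve any of these values, and the values do not depend on whether an abort counts as a failed attack.

The results concern a single, perfectly correct transfer, and two cases are not settled here. The first is guessing both messages when $N=2$. There the last step of Lemma 2 fails, and the balanced value of $p$ exceeds $p_N$. The second is the unbalanced range $P_A>(1+p_N)/2$, an interval of length $O(1/N)$. Theorem 1(i) holds in that range but is not claimed to be tight.
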